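\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\sloppy

\title{Monic framings and the cone theorem for framed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

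\begin{abstract}
The cone theorem of Garkusha, Neshitov and Panin identifies, Nisnevich locally
and over an infinite perfect field, the framed motive of $X\times T^n$ with that
of the simplicial scheme $X\times(\A^1//\Gm)^{\wedge n}$. We give a short proof
which uses no quasi-finite correspondences, no general position argument and no
linearisation. Up to homotopy, a framing can be replaced by polynomials with
leading terms $x_1^d,\dots,x_m^d$. For such framings the correspondences from a
henselian local scheme are given by a product formula, from which the comparison
is read off. The argument also shows that, over any field,
$\Fr_m(-,Y//V)\to\Fr_m(-,Y/V)$ is a motivic equivalence for every smooth $Y$,
every open $V\subset Y$ and every level $m$.
\end{abstract}

\maketitle

\section{Introduction}

Starting from Voevodsky's framed correspondences~\cite{V}, Garkusha and
Panin~\cite{GP1} attached to a smooth variety $X$ its framed motive $M_{fr}(X)$
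and used it to write down fibrant resolutions of motivic suspension spectra.
Their theory rests on three geometric results: strict homotopy
invariance~\cite{GP2,DP}, cancellation~\cite{AGP}, and the cone theorem of
Garkusha, Neshitov and Panin~\cite{GNP}. This paper gives a new and shorter proof
of the third.

Let $\A^1//\Gm$ be the simplicial mapping cone of $\Gm\hookrightarrow\A^1$, and let
$\alpha:\A^1//\Gm\to T=\A^1/\Gm$ be the collapse map. Precise definitions are
recalled in Section~\ref{s:pairs}. The result to be proved is
\cite[Theorem~1.1]{GNP}, together with its corollary.

\begin{theorem}[Garkusha--Neshitov--Panin]\label{cone}
Let $k$ be an infinite perfect field and let $X$ be a smooth $k$-scheme.
\begin{enumerate}
\item For $n\geq1$, the morphism
 $$M_{fr}(\id_X\times\alpha^{\wedge n}):
   M_{fr}(X\times(\A^1//\Gm)^{\wedge n})\to M_{fr}(X\times T^n)$$
is a Nisnevich local weak equivalence in every level.
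\item For $n\geq0$, the same holds for
$M_{fr}(X\times T^n\times(\A^1//\Gm))\to M_{fr}(X\times T^{n+1})$, and
 $$M_{fr}(X\times T^n\times\Gm)\to M_{fr}(X\times T^n\times\A^1)\to
   M_{fr}(X\times T^{n+1})$$
is Nisnevich locally a homotopy cofiber sequence of $S^1$-spectra.
\end{enumerate}
\end{theorem}

Here is where the difficulty lies. A framed correspondence from $U$ to $Y/(Y-S)$
consists of functions $\phi=(\phi_1,\dots,\phi_m)$ and a map $g$ to $Y$, defined
\'etale locally on $\A^m_U$, such that $Z(\phi)\cap g^{-1}(S)$ is finite over $U$.
The locus $Z(\phi)$ itself may have fibres of positive dimension. In that case the
correspondence does not lift to $Y$, even locally.

The proof in~\cite{GNP} singles out the correspondences for which a suitable
partial zero locus is quasi-finite, identifies them locally with a quotient
presheaf, and proves a moving lemma which deforms all correspondences into
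quasi-finite ones. The deformation has to keep quasi-finite correspondences
quasi-finite. All this is done for linear correspondences and carried back to
spectra by a linearisation theorem. Druzhinin~\cite{D1} removed the linearisation
and proved that $\Fr(-,Y//V)\to\Fr(-,Y/V)$ is a motivic equivalence for $Y$ smooth
affine over an infinite field and $V\subset Y$ open. His proof again passes through
quasi-finite correspondences, and its moving lemma rests on a codimension estimate
in a space of sections. Bachmann and Elmanto~\cite[Section~3]{BE} give a streamlined
account of this route. Tsybyshev~\cite{T} treats arbitrary smooth pairs over an
infinite perfect field, and Garkusha~\cite{G} deduces from~\cite{GNP} a version over
imperfect fields with the characteristic inverted.

We do not try to move one of the two spaces into the other. Instead we replace the
functor $\Fr_m$, for all targets at once, by functors for which the comparison is
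evident. For $\cY=Y/(Y-S)$ and a local $k$-algebra $R$ put
$\cY(R)=Y(R)_+/(Y-S)(R)_+$. Call a morphism of simplicial pairs a \emph{pointwise
equivalence} if it induces a weak equivalence on $R$-points for every henselian
local $k$-algebra $R$. Examples are $\id_X\times\alpha^{\wedge n}$ and the collapse
maps $Y//V\to Y/V$, for any smooth $Y$.

\begin{theorem}\label{th:motivic}
Let $k$ be any field and let $\beta:\cY_\bullet\to\cY'_\bullet$ be a pointwise
equivalence. Then $\Fr_m(-,\cY_\bullet)\to\Fr_m(-,\cY'_\bullet)$ is a motivic
equivalence for every $m\geq0$, and so is
$\Fr(-,\cY_\bullet)\to\Fr(-,\cY'_\bullet)$.
\end{theorem}

This follows formally from two elementary statements, valid over any field. Let
$P^d_m(U)$ be the set of systems $p=(p_1,\dots,p_m)$ in $\cO(U)[x_1,\dots,x_m]$ of
the form
\begin{equation}\label{eq:monic}
 p_i=x_i^d+(\text{terms of total degree}<d).
\end{equation}
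Let $\Mon^d_m(U,\cY)$ be the set of couples consisting of such a system $p$ and a
framed correspondence from $U$ to $\cY$ with framing $p$. The locus $Z(p)$ is finite
over $U$, whatever the target. This leads to a product formula.

\begin{theorem}\label{th:stalk}
Let $U$ be the henselization of a smooth $k$-scheme at a point. There is a
bijection, natural in the pair $\cY$,
 $$\Mon^d_m(U,\cY)\cong\coprod_{p\in P^d_m(U)}\ \prod_{z}\ \cY(\cO^h_z).$$
Here $z$ runs over the finitely many closed points of $Z(p)$, and $\cO^h_z$ is the
henselized local ring of $\A^m_U$ at $z$.
\end{theorem}

The second statement says that nothing is lost by using only these framings.

\begin{theorem}\label{th:filtration}
There are subpresheaves $\Fr^{(d)}_m(-,\cY)\subset\Fr_m(-,\cY)$, $d\geq1$, natural in
the pair $\cY$, with the following properties.
\begin{enumerate}
\item $\Fr^{(d)}_m(-,\cY)\subset\Fr^{(2d)}_m(-,\cY)$, and
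$\Fr_m(U,\cY)=\bigcup_{j\geq0}\Fr_m^{(2^j)}(U,\cY)$ for affine $U$.
\item Forgetting $p$ gives a sectionwise weak equivalence
$C_*\Mon^d_m(-,\cY)\to C_*\Fr^{(d)}_m(-,\cY)$.
\end{enumerate}
\end{theorem}

Part (1) comes from the fact that a finite quotient of a polynomial ring is spanned
by polynomials of bounded degree. Part (2) comes from two straight-line homotopies
with constant support. No dimension has to be estimated anywhere.

To pass from motivic to local equivalences we use, as does \cite[Section~5]{GNP},
strict homotopy invariance of framed presheaves (Theorem~\ref{th:strict} below).
This is the only theorem about framed correspondences that we quote, and the only
place where $k$ has to be infinite and perfect. The appendices contain short proofs
of the connectivity, additivity and stability properties needed to apply it. The
linearisation theorem of~\cite{GNP}, which has other applications, is neither used
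nor reproved.

Several ingredients have precedents. That a framing matters only to first order
along the support is the principle behind normally framed correspondences, studied
in \cite[Section~2.2]{EHKSY} and attributed in~\cite{D2} also to Neshitov. The
closest earlier construction is Druzhinin's~\cite[Sections~2 and~3]{D2}. He uses
first order correspondences to pairs, and polynomial framings whose leading terms
are powers of the coordinates, with a substitution that raises the degree, to build
smooth ind-schemes modelling $\Fr(-,Y)$. Theorem~\ref{th:stalk} is a form of the
exactness of finite direct images in the Nisnevich topology, and the splitting of
finite schemes over a henselian base is also used in~\cite{GNP,D1,BE}. Our
contribution is the observation that monic framings, chosen naturally in the target
pair, yield the cone theorem directly.

Our conventions are as follows. $Sm/k$ is the category of smooth separated
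$k$-schemes of finite type, and a \emph{space} is a simplicial presheaf on it.
``Local'' refers to the Nisnevich topology, so local equivalences are detected on
stalks at henselizations. Multisimplicial objects are identified with their
diagonals, and we use freely that a degreewise weak equivalence induces a weak
equivalence of diagonals. We put $C_*F=F(\Delta^\bullet\times-)$. The following
standard facts are taken from \cite[Sections~2.2 and~2.3]{MV}.
\begin{itemize}
\item[$\diamond$] Motivic equivalences include the local equivalences and the maps
$F\to C_*F$. They satisfy two-out-of-three and are closed under filtered colimits.
Between motivically fibrant spaces they are sectionwise weak equivalences.
\item[$\diamond$] $C_*$ turns an $\A^1$-homotopy $F\to G(-\times\A^1)$ into a
simplicial homotopy, in a natural way. The map $C_*F(U)\to C_*F(U\times\A^1)$ is
always a weak equivalence.
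\end{itemize}

\section{Pairs and the presheaves $\Fr_m(-,Y/(Y-S))$}\label{s:pairs}

We use the definitions of \cite[Section~2]{GNP}, except that we keep track of a
scheme structure on $S$ and regard morphisms of pairs as germs. Neither change
affects the spectra or the maps in Theorem~\ref{cone}.

\begin{definition}\label{d:pair}
A \emph{pair} $\cY=(Y,S)$, also written $Y/(Y-S)$, consists of $Y\in Sm/k$ and a
closed subscheme $S\subset Y$, with ideal sheaf $J_S$. A \emph{morphism}
$(Y,S)\to(Y',S')$ is given by an open $Y^\circ\subset Y$ and a map
$h:Y^\circ\to Y'$ such that the scheme $h^{-1}(S')$ is a closed subscheme of $S$.
Shrinking $Y^\circ$ around $h^{-1}(S')$ does not change the morphism. In particular,
$h$ is the zero morphism if $h^{-1}(S')=\emptyset$.
\end{definition}

A smooth scheme $X$ is regarded as the pair $(X,X)$, and $T$ is the pair $(\A^1,0)$.
Pairs have disjoint unions and a product
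$(Y,S)\times(Y',S')=(Y\times Y',S\times S')$. Powers for this product are written
$\cY^{\wedge n}$, and $T^n=T^{\wedge n}$. For a finite pointed set $K$, let
$\cY\otimes K$ be the disjoint union of copies of $\cY$ indexed by $K-*$. These
operations extend degreewise to simplicial objects.

The \emph{cone} $\cB//\cA$ of a morphism $\cA\to\cB$ is the pushout of
$\cB\leftarrow\cA\to\cA\otimes\Delta[1]$, where $\Delta[1]$ is pointed at $1$ and
$\cA$ is included at $0$. In degree $q$ it is $\cB\sqcup\cA^{\sqcup q}$. If $V=Y-S$,
the composite $V\to Y\to(Y,S)$ is zero, so there is a collapse map $Y//V\to(Y,S)$.
For $(Y,S)=T$ this is $\alpha$.

For a local $k$-algebra $R$, the pointed set $\cY(R)=Y(R)_+/(Y-S)(R)_+$ consists of
the base point and the maps $\Spec R\to Y$ which send the closed point into $S$. It
is functorial in $\cY$, and it takes disjoint unions to wedges and products to smash
products.

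\begin{lemma}\label{l:pointwise}
The collapse map $Y//V\to(Y,S)$ is a pointwise equivalence. If $\beta$ and $\beta'$
are pointwise equivalences, then so are $\beta\times\beta'$ and $\beta\otimes S^j$,
$j\geq0$.
\end{lemma}

\begin{proof}
On $R$-points the collapse map goes from the mapping cone of the injection
$V(R)_+\to Y(R)_+$ to its quotient, so it is a weak equivalence. The second claim
holds because smash products of pointed simplicial sets preserve weak equivalences.
\end{proof}

An \emph{\'etale neighborhood} of a closed subset $Z\subset\A^m_U$ is an \'etale map
of finite type $W\to\A^m_U$ which is an isomorphism over $Z_{\mathrm{red}}$. We
identify $Z$ with its preimage in $W$.

\begin{definition}\label{d:Fr}
An element of $\Fr_m(U,\cY)$ is given by a tuple $c=(Z,W,\phi;g)$, where the
\emph{support} $Z\subset\A^m_U$ is closed and finite over $U$, $W$ is an \'etale
neighborhood of $Z$, the \emph{framing} $\phi$ lies in $\cO(W)^m$, and $g:W\to Y$
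satisfies $Z=Z(\phi)\cap g^{-1}(S)$ as subsets of $W$. Refining $W$ does not change
the element. The base point is the element with empty support. The \emph{ideal of
$c$} is
 $$I_c=(\phi_1,\dots,\phi_m)+g^{-1}(J_S)\cO_W\subset\cO_W.$$
Its zero set is $Z$.
\end{definition}

Pullback makes $\Fr_m(-,\cY)$ a presheaf, and the ideal of a pullback of $c$ is
generated by $I_c$. A morphism of pairs $h$ sends $c$ to
 $$h_*c=\bigl(Z\cap g^{-1}h^{-1}(S'),\ g^{-1}(Y^\circ),\ \phi;\ hg\bigr).$$
Since $h^{-1}(S')$ is a subscheme of $S$,
\begin{equation}\label{eq:ideal}
 I_c\subset I_{h_*c}\quad\text{on }g^{-1}(Y^\circ).
\end{equation}

The presheaf $\Fr(-,\cY)$ is the colimit of the $\Fr_m(-,\cY)$ along the injections
 $$\Sigma c=(Z\times0,\ W\times\A^1,\ (\phi,x_{m+1});\ g).$$
The \emph{framed motive} $M_{fr}(\cY_\bullet)$ of a simplicial pair is the presheaf
of $S^1$-spectra associated with the $\Gamma$-space
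$K\mapsto C_*\Fr(-,\cY_\bullet\otimes K)$. Its $j$th space is
$C_*\Fr(-,\cY_\bullet\otimes S^j)$.

\section{The presheaf $\Mon^d_m(-,Y/(Y-S))$}\label{s:monic}

Fix $m\geq0$ and $d\geq1$. Recall that $P^d_m(U)$ is the set of
systems~\eqref{eq:monic}.

\begin{definition}\label{d:Mon}
$\Mon^d_m(U,\cY)$ is the set of couples $(c,p)\in\Fr_m(U,\cY)\times P^d_m(U)$ such
that $c$ has a representative of the form $(Z,W,p;g)$.
\end{definition}

This is a presheaf of unpointed sets in $U$. It is a functor of $\cY$, since
morphisms of pairs do not alter the framing. Note that the support of $c$ is only
required to be a closed subset of $Z(p)\subset\A^m_U$.

\begin{proof}[Proof of Theorem~\ref{th:stalk}]
All the data in Definitions~\ref{d:Fr} and~\ref{d:Mon} are of finite presentation.
Hence the stalk at $U=\Spec A$ is obtained by applying these definitions to the
noetherian scheme $U$ itself.

Fix $p\in P^d_m(U)$ and let $D=\Spec A[x_1,\dots,x_m]/(p)$. By~\eqref{eq:monic} and
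induction on the total degree, $\cO(D)$ is spanned over $A$ by the monomials with all
exponents less than $d$. Thus $D$ is finite over the henselian ring $A$. So
$D=\bigsqcup_zD_z$, where $D_z$ is a henselian local scheme with closed point $z$
\cite[I.4.2, I.4.3]{Mi}. The support of a correspondence with framing $p$ splits
accordingly. Therefore such a correspondence amounts to a family, indexed by $z$, of
correspondences with framing $p$ and support in $D_z$.

Fix $z$. It remains to identify the correspondences $(Z,W,p;g)$ with $Z\subset D_z$
with the elements of $\cY(\cO^h_z)$. The empty support corresponds to the base point.
A non-empty $Z$ contains $z$. Then $W$ is an \'etale neighborhood of $z$, and $g$
restricts to a map $\Spec\cO^h_z\to Y$ which sends the closed point into $S$.

To invert this construction, call an \'etale neighborhood $W$ of $z$ \emph{good} if
$W\times_{\A^m_U}D$ maps isomorphically onto $D_z$. Every \'etale neighborhood $W$ of
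$z$ has a good open subscheme. Indeed, since $D_z$ is henselian, the \'etale map
$W\times_{\A^m_U}D\to D$ has a section over $D_z$. The image of this section is open
in $W\times_{\A^m_U}D$, and we remove its closed complement from $W$. Thus
$\Spec\cO^h_z$ is the limit of the good neighborhoods.

A map $\Spec\cO^h_z\to Y$ which sends the closed point into $S$ therefore extends to
a map $g:W\to Y$ on a good $W$, uniquely up to refinement. The zero locus of $p$ in
$W$ is $D_z$, and $W$ is an \'etale neighborhood of every closed subset of $D_z$. So
 $$(D_z\cap g^{-1}(S),\ W,\ p;\ g)$$
is a well-defined correspondence with non-empty support, and it restricts to the
given map. If we began with $(Z,W,p;g)$, we get it back: a good open subscheme of $W$
surjects onto $D_z\supset Z$, hence contains $Z$, and so represents the same
correspondence. The two constructions are thus mutually inverse. Restriction to
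$\cO^h_z$ commutes with morphisms of pairs, which gives naturality.
\end{proof}

\section{A filtration on $\Fr_m(-,Y/(Y-S))$}\label{s:filtration}

Congruences between tuples of functions are understood componentwise.

\begin{lemma}\label{l:first-order}
Let $c=(Z,W,\phi;g)\in\Fr_m(U,\cY)$.
\begin{enumerate}
\item The subscheme $Z_2\subset W$ defined by $I_c^2$ is finite over $U$, and
$Z_2\to\A^m_U$ is a closed embedding. Refining $W$ does not change $Z_2$.
\item If $\psi\in\cO(W)^m$ and $\psi\equiv\phi\bmod I_c^2$, then $(Z,W',\psi;g)$ is a
framed correspondence with ideal $I_c|_{W'}$ for every sufficiently small open
neighborhood $W'\subset W$ of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be the ideal of $Z_{\mathrm{red}}$ in $\A^m_U$, and choose $N$ with
$J^N\cO_W\subset I_c^2$. An \'etale map which is an isomorphism over
$Z_{\mathrm{red}}$ is also an isomorphism over the thickening defined by $J^N$. So
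$Z_2$ is a closed subscheme of this thickening, which is finite over $U$, and every
refinement of $W$ gives the same subscheme.

(2) The ideal $I'=(\psi)+g^{-1}(J_S)\cO_W$ satisfies $I_c=I'+I_c^2$. By Nakayama's
lemma $I'=I_c$ at every point of $Z$, hence on a neighborhood of $Z$.
\end{proof}

\begin{definition}\label{d:App}
The set of \emph{correspondences with a monic approximation} is
 $$\App^d_m(U,\cY)=\{(c,p)\in\Fr_m(U,\cY)\times P^d_m(U)\mid
   p\equiv\phi\bmod I_c^2\},$$
where $\phi$ is the framing of $c$. Let $\Fr^{(d)}_m(U,\cY)$ be its image in
$\Fr_m(U,\cY)$.
\end{definition}

By Lemma~\ref{l:first-order}(1) the congruence does not depend on the representative
of $c$. It is preserved by pullback in $U$ and, by~\eqref{eq:ideal}, by morphisms of
pairs. So we have morphisms of presheaves, natural in $\cY$,
\begin{equation}\label{eq:two}
 \Mon^d_m(-,\cY)\hookrightarrow\App^d_m(-,\cY)\twoheadrightarrow\Fr^{(d)}_m(-,\cY).
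\end{equation}

\begin{example}
The element $c=(\{0\},\A^1,0;x)$ of $\Fr_1(\Spec k,T)$ has framing identically zero,
so it is not quasi-finite in the sense of~\cite{GNP}. Its ideal is $(x)$, and $p=x^2$
is a monic approximation.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:filtration}]
(1) Let $(c,p)\in\App^d_m(U,\cY)$. Then $p_i\in I_c$, so
$p_i+p_i^2\equiv\phi_i\bmod I_c^2$. The system $(p_i+p_i^2)_i$ lies in $P^{2d}_m(U)$,
whence $c\in\Fr^{(2d)}_m(U,\cY)$.

Now let $U=\Spec A$ and let $c\in\Fr_m(U,\cY)$ be arbitrary. By
Lemma~\ref{l:first-order}(1), $\cO(Z_2)$ is a quotient of $A[x_1,\dots,x_m]$ and a
finite $A$-module. Hence for all large $d$ the polynomials of degree less than $d$
map onto $\cO(Z_2)$. Choose such a polynomial $r_i$ with image $\phi_i-x_i^d$, and
put $p_i=x_i^d+r_i$. Then $(c,p)\in\App^d_m(U,\cY)$.

(2) We show that $C_*$ takes both arrows of~\eqref{eq:two} to sectionwise weak
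equivalences. Let $t$ be the coordinate on $\A^1$.

For the first arrow, let $(c,p)\in\App^d_m(U,\cY)$. Apply
Lemma~\ref{l:first-order}(2) to the pullback of $c$ to $U\times\A^1$ and to
$\psi=(1-t)\phi+tp$. As the ideal is unchanged, we obtain an element
 $$\bigl((Z\times\A^1,\ W',\ (1-t)\phi+tp;\ g),\ p\bigr)\in\App^d_m(U\times\A^1,\cY).$$
It is independent of the choice of neighborhoods and natural in $U$. This is an
$\A^1$-homotopy from the identity of $\App^d_m(-,\cY)$ to a retraction onto
$\Mon^d_m(-,\cY)$. So the first arrow becomes a homotopy equivalence under $C_*$.

For the second arrow, let $E_\bullet$ be its \v Cech nerve. Thus
$E_0=\App^d_m(-,\cY)$, and $E_q(U)$ is the set of tuples $(c,p^{(0)},\dots,p^{(q)})$
with every $(c,p^{(j)})$ in $E_0(U)$. Both~\eqref{eq:monic} and the congruence modulo
$I_c^2$ are preserved by affine combinations. Hence
 $$(c,p^{(0)},\dots,p^{(q)})\mapsto
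   \bigl(c,\ ((1-t)p^{(j)}+tp^{(0)})_{0\leq j\leq q}\bigr)$$
is an $\A^1$-homotopy from the identity of $E_q$ to a retraction onto the diagonal
$E_0\subset E_q$. The diagonal embeddings form a map from the constant simplicial
object $E_0$ to $E_\bullet$, and we conclude that $C_*E_0\to C_*E_\bullet$ is a
sectionwise weak equivalence.

On the other hand, $E_\bullet(U')\to\Fr^{(d)}_m(U',\cY)$ is a weak equivalence for
every $U'$, being the augmentation of the \v Cech nerve of a surjection of sets.
Taking $U'=\Delta^r\times U$ for all $r$, we see that
$C_*E_\bullet\to C_*\Fr^{(d)}_m(-,\cY)$ is a sectionwise weak equivalence. The
composite $C_*E_0\to C_*E_\bullet\to C_*\Fr^{(d)}_m(-,\cY)$ is the map in question.
\end{proof}

\section{Proofs of Theorems~\ref{cone} and~\ref{th:motivic}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:motivic}]
The indexing sets in Theorem~\ref{th:stalk} do not depend on the pair. Disjoint
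unions and finite products of weak equivalences of simplicial sets are weak
equivalences. Therefore
\begin{equation}\label{eq:Mon-local}
 \Mon^d_m(-,\cY_\bullet)\to\Mon^d_m(-,\cY'_\bullet)\quad\text{is a local equivalence.}
\end{equation}
By Theorem~\ref{th:filtration}(2), applied in each simplicial degree, the natural map
$\Mon^d_m(-,\cY_\bullet)\to\Fr^{(d)}_m(-,\cY_\bullet)$ is a motivic equivalence, and
likewise for $\cY'_\bullet$. Hence
$\Fr^{(d)}_m(-,\cY_\bullet)\to\Fr^{(d)}_m(-,\cY'_\bullet)$ is a motivic equivalence.
So is the union of these maps over $d=1,2,4,\dots$. By
Theorem~\ref{th:filtration}(1) this union agrees with
$\Fr_m(-,\cY_\bullet)\to\Fr_m(-,\cY'_\bullet)$ on affine schemes, hence on stalks.
This proves the first claim, and the colimit over $m$ gives the second.
\end{proof}

What remains is the usual passage from motivic to local equivalences, as in
\cite[Section~7]{GP1}. A \emph{framed presheaf} is a presheaf on the category with
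objects those of $Sm/k$ and morphisms $\bigsqcup_l\Fr_l(U',U)$; the composition is
recalled in Appendix~\ref{a:add}. A framed presheaf $F$ of Abelian groups is
\emph{radditive} if $F(\emptyset)=0$ and $F(U\sqcup U')=F(U)\times F(U')$. It is
\emph{stable} if $\sigma_U=\Sigma(\id_U)\in\Fr_1(U,U)$ acts as the identity for all
$U$. The next result is \cite[Theorem~1.1]{GP2}, in the radditive form given in the
introduction to that paper. The case of characteristic $2$ is supplied by~\cite{DP}.
Its proof does not involve the cone theorem.

\begin{theorem}[Garkusha--Panin, Druzhinin--Panin]\label{th:strict}
Let $k$ be an infinite perfect field and let $F$ be an $\A^1$-invariant, stable,
radditive framed presheaf of Abelian groups. Then
$H^s_{Nis}(U,F_{Nis})\to H^s_{Nis}(U\times\A^1,F_{Nis})$ is bijective for all
$U\in Sm/k$ and $s\geq0$.
\end{theorem}

\begin{proposition}\label{p:local}
Let $k$ be an infinite perfect field and let $\beta:\cY_\bullet\to\cY'_\bullet$ be a
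pointwise equivalence. If $C_*\Fr(-,\cY_\bullet)$ is locally connected, then
$M_{fr}(\beta)$ is a local equivalence in every level.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:connected}(2), $C_*\Fr(-,\cY'_\bullet)$ is locally connected too. Let
$M$ be either of the two framed motives. By Lemma~\ref{l:additivity}, each stalk of
$M$ is the spectrum of a special $\Gamma$-space with connected underlying space. By
Segal's theorem (\cite[Proposition~1.4]{S}, \cite[Theorem~4.2]{BF}) its geometric
realization is an $\Omega$-spectrum.

Let $M\to M^f$ be a functorial fibrant replacement in the stable local model
structure on presheaves of spectra \cite[Chapter~2]{J}. Then $M^f$ is sectionwise an
$\Omega$-spectrum, and its spaces $M^f_j$ are fibrant in the injective local model
structure. On stalks $M\to M^f$ is a stable equivalence of $\Omega$-spectra. So every
$M_j\to M^f_j$ is a local equivalence.

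For $U\in Sm/k$ there is a descent spectral sequence \cite[Section~6.1]{J}
 $$H^s_{Nis}(U,(\pi_iM)_{Nis})\Longrightarrow\pi_{i-s}M^f(U).$$
It converges strongly, because the Nisnevich cohomological dimension of $U$ is
finite. By Lemma~\ref{l:stable}, Theorem~\ref{th:strict} applies to the presheaves
$\pi_iM$. Hence $M^f(U)\to M^f(U\times\A^1)$ is a stable equivalence of
$\Omega$-spectra, and so a level equivalence. Thus every $M^f_j$ is motivically
fibrant.

By Lemma~\ref{l:pointwise} and Theorem~\ref{th:motivic}, applied to
$\beta\otimes S^j$, the map $M_{fr}(\beta)_j$ is a motivic equivalence. Therefore
$M_{fr}(\beta)^f_j$ is a motivic equivalence between motivically fibrant spaces, that
is, a sectionwise weak equivalence. It follows that $M_{fr}(\beta)_j$ is a local
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
The morphisms $\id_X\times\alpha^{\wedge n}$ for $n\geq1$, and
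$\id_{X\times T^n}\times\alpha$ for $n\geq0$, are pointwise equivalences by
Lemma~\ref{l:pointwise}. Their sources have the form $\cY_\bullet\times(\A^1//\Gm)$.
So Lemma~\ref{l:connected}(1) and Proposition~\ref{p:local} give both level
equivalences.

For the cofiber sequence put $\cA=X\times T^n\times\Gm$ and
$\cB=X\times T^n\times\A^1$, so that $\cB//\cA=X\times T^n\times(\A^1//\Gm)$. The
mapping cone $Q$ of $M_{fr}(\cA)\to M_{fr}(\cB)$ is the diagonal of the simplicial
spectrum $[q]\mapsto M_{fr}(\cB)\vee M_{fr}(\cA)^{\vee q}$. The inclusions of and the
projections onto the summands give maps
 $$M_{fr}(\cB)\vee M_{fr}(\cA)^{\vee q}\to M_{fr}(\cB\sqcup\cA^{\sqcup q})
   \to M_{fr}(\cB)\times M_{fr}(\cA)^{\times q}.$$
The composite is the sectionwise stable equivalence from a finite wedge to the
product. The second map is a sectionwise level equivalence by
Lemma~\ref{l:additivity}. So the first map is a sectionwise stable equivalence. It is
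simplicial in $q$, and its diagonal is a sectionwise stable equivalence
$Q\to M_{fr}(\cB//\cA)$. Hence the composite
 $$Q\to M_{fr}(\cB//\cA)\to M_{fr}(X\times T^{n+1})$$
is a local stable equivalence. This composite is the given map on $M_{fr}(\cB)$ and
collapses the cone on $M_{fr}(\cA)$ to the base point, which is what had to be shown.
\end{proof}

\appendix

\section{}\label{a:conn}

This appendix supplies the connectivity used in Section~\ref{s:proof}; compare
\cite[Appendix~A]{GNP}. The field $k$ is arbitrary.

\begin{lemma}\label{l:connected}
Let $\cY_\bullet$ be a simplicial pair.
\begin{enumerate}
\item The space $C_*\Fr(-,\cY_\bullet\times(\A^1//\Gm))$ is sectionwise connected.
\item If $\cY_\bullet\to\cY'_\bullet$ is a pointwise equivalence, then
$C_*\Fr(-,\cY_\bullet)\to C_*\Fr(-,\cY'_\bullet)$ is surjective on $\pi_0$ of every
stalk.
\end{enumerate}
\end{lemma}

\begin{proof}
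(1) A vertex over $U$ is an element $(Z,W,\phi;(g,f))$ of some
$\Fr_m(U,\cY_0\times\A^1)$, and its support does not depend on $f:W\to\A^1$.
Replacing $f$ by $(1-t)f+t$ gives an edge to a vertex with $f=1$, which comes from
$\Fr_m(U,\cY_0\times\Gm)$. In degree one the cone $\A^1//\Gm$ contains a copy of
$\Gm$ whose two faces are the inclusion into $\A^1$ and the zero morphism. This joins
the new vertex to the base point.

(2) Let $U$ be a henselization. By Theorem~\ref{th:filtration}(1), every component of
$C_*\Fr(U,\cY'_\bullet)$ meets some $C_*\Fr^{(d)}_m(U,\cY'_\bullet)$. By
Theorem~\ref{th:filtration}(2), it then contains the image of a vertex of
$\Mon^d_m(U,\cY'_\bullet)$. By~\eqref{eq:Mon-local}, this vertex is connected to one
coming from $\Mon^d_m(U,\cY_\bullet)$.
\end{proof}

\section{}\label{a:add}

The two lemmas below, and the homotopies used for them, are standard in the theory
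(see~\cite{V} and \cite[Sections~6 and~7]{GP1}). The first is the Additivity Theorem
of Garkusha and Panin. We include proofs since we need the statements for pairs. The
field $k$ is arbitrary.

\begin{lemma}\label{l:additivity}
For simplicial pairs $\cY_\bullet$ and $\cY'_\bullet$, the map
 $$C_*\Fr(-,\cY_\bullet\sqcup\cY'_\bullet)\to
   C_*\Fr(-,\cY_\bullet)\times C_*\Fr(-,\cY'_\bullet)$$
is a sectionwise weak equivalence.
\end{lemma}

\begin{proof}
Arguing degreewise, we may assume that the simplicial pairs are constant. Then
$F_m=\Fr_m(-,\cY\sqcup\cY')$ is the subpresheaf of
$G_m=\Fr_m(-,\cY)\times\Fr_m(-,\cY')$ formed by the couples with disjoint supports.
Let $F\subset G$ be the unions over $m$. For $c=(Z,W,\phi;g)$ put
 $$\Sigma_tc=(Z\times\{t\},\ W\times\A^1,\ (\phi,x_{m+1}-t);\ g).$$
The $\A^1$-homotopy $(c,c')\mapsto(\Sigma c,\Sigma_tc')$ of maps $G_m\to G_{m+1}$
equals $\Sigma$ at $t=0$ and lands in $F_{m+1}$ at $t=1$. It restricts to a homotopy
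of maps $F_m\to F_{m+1}$.

By compactness, a map from a disc and its boundary to
$(|C_*G(U)|,|C_*F(U)|)$ factors through some level $m$. The homotopy deforms it,
through maps of pairs, into $|C_*F(U)|$. Hence $C_*F(U)\to C_*G(U)$ is a weak
equivalence.
\end{proof}

\begin{lemma}\label{l:stable}
For a simplicial pair $\cY_\bullet$, the presheaves of stable homotopy groups
$\pi_iM_{fr}(\cY_\bullet)$ are $\A^1$-invariant, stable, radditive framed presheaves.
\end{lemma}

\begin{proof}
An element $a=(Z',W',\psi;g')\in\Fr_l(U',U)$ acts on $c=(Z,W,\phi;g)\in\Fr_m(U,\cY)$
by composition:
 $$a^*c=(Z'\times_UZ,\ W'\times_UW,\ (\psi,\phi);\ g)\in\Fr_{l+m}(U',\cY).$$
This action is associative and commutes with $\Sigma$ and with morphisms of pairs.
Applying it to $\id_{\Delta^\bullet}\times a$ makes $\pi_iM_{fr}(\cY_\bullet)$ a
framed presheaf. It is $\A^1$-invariant because of $C_*$. It is radditive because
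$\Fr(-,\cY)$ takes finite disjoint unions of schemes to products.

The group $SL_{m+1}$ acts on $\Fr_{m+1}(-,\cY)$ by applying a matrix simultaneously
to the coordinates of $\A^{m+1}$ and to the framing. The two maps
$\sigma^*,\Sigma:\Fr_m(-,\cY)\to\Fr_{m+1}(-,\cY)$ insert the new coordinate and the
new equation in the first and in the last place respectively. So they differ by a
cyclic permutation of length $m+1$. For even $m$ its matrix has determinant $1$ and
is a product of elementary matrices. It is therefore $\gamma(1)$ for some
$\gamma\in SL_{m+1}(k[t])$ with $\gamma(0)=1$. The action of $\gamma$ gives a pointed
$\A^1$-homotopy between $\Sigma$ and $\sigma^*$ which is natural in $\cY$. Hence
$\Sigma$ and $\sigma_U^*$ induce homotopic maps on the spectrum of the $\Gamma$-space
$K\mapsto C_*\Fr_m(U,\cY_\bullet\otimes K)$. Every element of
$\pi_iM_{fr}(\cY_\bullet)(U)$ comes from this spectrum for some even $m$, and so is
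fixed by $\sigma_U^*$.
\end{proof}

\end{document}
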